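\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\anc}{\operatorname{anc}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Amenability and quasi-isometry of monoids]{Amenable and non-amenable monoids \\ with the same Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray and Kambites asked whether left amenability of a finitely generated
semigroup is determined by its right quasi-isometry class, or by its left and
right quasi-isometry classes together. We answer both questions in the
negative. Our main example consists of two cancellative monoids which act by
isometric embeddings on the same directed graph and have isomorphic right
Cayley graphs, although only one of them is left amenable. It shows also that
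the strong F\o lner condition is not a right quasi-isometry invariant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Amenability is among the basic properties of a finitely generated group which
can be read off from its geometry: F\o lner's criterion expresses it in terms
of the Cayley graph, and shows it to be invariant under quasi-isometry. A
monoid has a left and a right Cayley graph, both directed, and it has a left
and a right notion of amenability. One would like to know which of these
graphs can detect which of these properties.

A framework for such questions was set up by Gray and Kambites
\cite{GK_svarc,GK_semimetric}, who regard a Cayley graph as a
\textit{semimetric space}, in which distances may be asymmetric or infinite.
They extended the \v{S}varc-Milnor Lemma to monoids acting on these spaces by
isometric embeddings \cite{GK_svarc}, and proved that finite presentability is
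a quasi-isometry invariant of left cancellative monoids \cite{GK_fp}. Awang,
Pfeiffer and Ru\v{s}kuc \cite{Awang} showed that, without cancellativity, even
monoids with isomorphic Cayley graphs can differ as regards finite
presentability.

In \cite{GK_amenable}, Gray and Kambites proved that left amenability is a
\textit{left} quasi-isometry invariant of left cancellative semigroups. They
observed that this fails for semigroups in general, as does the corresponding
statement for the strong F\o lner condition. They left open
\cite[Section~1]{GK_amenable} whether these properties are determined by the
\textit{right} quasi-isometry class, or by the left and right classes together.
There are reasons to expect that they might be. The most obvious obstruction to
left amenability is the existence of disjoint right ideals, and this is visible
in the right Cayley graph. Also, among cancellative monoids which are
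reversible on both sides, left and right amenability coincide, and so the dual
of their theorem gives a positive answer there. We know of no subsequent
progress on these questions.

Here we show that the right Cayley graph determines neither property, even for
cancellative monoids and even if it is known up to isomorphism
(Theorem~\ref{thm_main}). The two monoids we construct have groups of
fractions, one elementary amenable and the other containing a non-abelian free
group. We then show that the left and right quasi-isometry classes together do
not determine amenability (Theorem~\ref{thm_both}). The one case which we do
not settle is that of the strong F\o lner condition when both classes are
given.

The method is that of \cite{GK_svarc}: to compare two monoids, we make them act
by isometric embeddings on a single directed space. A regular tree admits
transitive actions of a non-amenable group, and of an amenable group which
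fixes an end. The second action has infinite stabilisers, which we remove by
placing at each vertex a ``lamp'' recording the local action there. Along the
ray to the fixed end there is nothing to record, and this ordinarily gives away
the position of the end. In a directed space, however, the set of values
available to a lamp may grow each time it is visited, and the missing
information can be absorbed in this growth. The resulting graph has no
preferred end, and both actions survive as actions of monoids.

Several of our ingredients have been used before. Exchanging the lamps of a
wreath product without changing its geometry goes back to Dyubina
\cite{Dyubina}. Recording the local action of a tree automorphism in lamps is
an idea of Le Boudec \cite{LeBoudec}, who used it to make groups act on
lamplighter graphs over trees. Quasi-isometries which rescale volume, such as
those coming from finite index self-embeddings of lamplighter groups, are
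studied in \cite{Dymarz,Genevois}. The lamps in our second example are built
from semidirect products of the kind considered by Klawe \cite{Klawe}.

There are four further sections. Section~\ref{sec_prelim} collects definitions,
a sharp special case of the \v{S}varc-Milnor Lemma for monoids, and some facts
about amenability. Section~\ref{sec_tree} introduces the two groups of tree
automorphisms. The cancellative example is constructed in
Section~\ref{sec_main}, and the two-sided example in Section~\ref{sec_both}.

\section{Monoid Actions and Amenability}\label{sec_prelim}

For vertices $x$ and $y$ of a directed graph, we write $d(x,y)$ for the length
of a shortest directed path from $x$ to $y$, and put $d(x,y)=\infty$ if there
is none. The \textit{cone} at $x$ is the subgraph induced on the vertices at
finite distance from $x$. A map $f$ between the vertex sets of two directed
graphs is a \textit{quasi-isometry} if there is a constant $c \geq 1$ such that
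\[
c^{-1}d(x,y)-c \ \leq \ d(f(x),f(y)) \ \leq \ c\,d(x,y)+c
\]
for all $x$ and $y$, and every vertex of the target lies within distance $c$,
in both directions, of some vertex $f(x)$. In particular, a bijection is a
quasi-isometry provided that it and its inverse send each edge to an ordered
pair of vertices at uniformly bounded distance.

The \textit{right Cayley graph} of a monoid $M$ with finite generating set $A$
has vertex set $M$ and an unlabelled edge from $m$ to $ma$ for each $m \in M$
and $a \in A$. The \textit{left Cayley graph} is defined dually. Their
quasi-isometry classes do not depend on $A$ \cite{GK_semimetric}, and two
monoids are called \textit{right} or \textit{left quasi-isometric} if the
corresponding graphs are quasi-isometric.

The main theorem of \cite{GK_svarc} says that a monoid with a suitably proper
and cobounded action by isometric embeddings on a geodesic semimetric space is
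finitely generated and quasi-isometric to the space, provided the action is
\textit{idealistic}. This means that, for some basepoint $x_0$, we have
$nM \subseteq mM$ whenever $d(mx_0,nx_0)<\infty$. We need the case in which
the monoid acts simply transitively on the vertices of a cone. Here the
quasi-isometry is an isomorphism, and there is a short direct proof (compare
also \cite{Caucal}).

\begin{proposition}\label{prop_svarc}
Let $G$ be a group acting by automorphisms on a directed graph $\Omega$, let
$x_0$ be a vertex of finite out-degree, and let $X$ be the cone at $x_0$.
Suppose $P$ is a submonoid of $G$ such that the map $g \mapsto gx_0$ is
injective on $P$, and $Px_0$ contains every out-neighbour of $x_0$. Let
\[
A = \{ a \in P \mid ax_0 \text{ is an out-neighbour of } x_0 \},
\]
and let $M$ be the monoid generated by $A$. Then $A$ is finite, $M$ acts
idealistically by isometric embeddings on $X$, and $m \mapsto mx_0$ is an
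isomorphism from the right Cayley graph of $M$ onto $X$.
\end{proposition}
\begin{proof}
By hypothesis, $a \mapsto ax_0$ is a bijection from $A$ to the set of
out-neighbours of $x_0$. Since $G$ acts by automorphisms, the out-neighbours of
$mx_0$ are precisely the vertices $max_0$ with $a \in A$. Induction on distance
from $x_0$ shows that $Mx_0$ is the vertex set of $X$. As $M \subseteq P$, the
map $m \mapsto mx_0$ is injective, and so it is an isomorphism of graphs. No
edge of $\Omega$ leaves $X$, so distances in $X$ agree with those in $\Omega$
and are preserved by $M$. Finally, if $d(mx_0,nx_0)<\infty$ then there is a
path from $m$ to $n$ in the Cayley graph, whence $nM \subseteq mM$.
\end{proof}

A monoid $M$ is \textit{left amenable} if there is a finitely additive
probability measure on its subsets which is invariant under taking preimages by
left translations. Right amenability is dual, and both properties pass to
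homomorphic images. By a theorem of Day \cite{Day}, $M$ is left amenable if and
only if for every finite $E \subseteq M$ and every $\epsilon>0$ there is a
finitely supported probability measure $\nu$ on $M$ with
$\| a\nu-\nu \|_1<\epsilon$ for all $a \in E$. Here $a\nu$ is the image of
$\nu$ under left translation by $a$. We describe such a $\nu$ as \textit{almost
invariant} under $E$. By the triangle inequality, it suffices to consider sets
$E$ of generators.

The monoid $M$ satisfies the \textit{strong F\o lner condition} if for all such
$E$ and $\epsilon$ there is a non-empty finite set $\Phi \subseteq M$ with
$|\Phi \setminus a\Phi| \leq \epsilon|\Phi|$ for all $a \in E$. This condition
implies left amenability \cite{Argabright}, and is equivalent to it for left
cancellative monoids (see \cite[Section~2]{GK_amenable}).

We call $M$ \textit{left reversible} if $mM \cap nM \neq \emptyset$ for all
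$m,n \in M$. Equivalently, any two cones in its right Cayley graph intersect.
If such a monoid is contained in a group then $M^{-1}M \subseteq MM^{-1}$, so
$MM^{-1}$ is a subgroup, the \textit{group of fractions} of $M$. A submonoid
$M$ of a monoid $Z$ is \textit{left thick} if for every finite
$\Phi \subseteq Z$ there is a $z \in Z$ with $\Phi z \subseteq M$.

Let $L$ be a monoid and $G$ a group acting on a set $V$. Then $G$ acts on the
monoid $L^V$ of functions from $V$ to $L$ by
$(\gamma f)(w)=f(\gamma^{-1}w)$. We write $L^{(V)}$ for the submonoid of
functions equal to $1$ at all but finitely many points, and $\ell_w$ for the
function with value $\ell$ at $w$ and $1$ elsewhere. The wreath product
$L^{(V)} \rtimes G$ has multiplication
\[
(f,\gamma)(f',\gamma') = (f \cdot \gamma f', \gamma\gamma'),
\]
and we view $L^{(V)}$ and $G$ as submonoids of it. The following facts are well
known (see \cite{Klawe,Mitchell,Paterson}), but we include the short proofs.

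\begin{proposition}\label{prop_amenable}
The following monoids are left amenable:
\begin{itemize}
\item[(i)] a left thick submonoid of a left amenable monoid;
\item[(ii)] a left reversible submonoid of an amenable group;
\item[(iii)] a direct product of two left amenable monoids;
\item[(iv)] a wreath product $L^{(V)} \rtimes G$, where $L$ is left amenable and
$G$ is an amenable group.
\end{itemize}
\end{proposition}
\begin{proof}
For (i), take an almost invariant measure on the larger monoid and translate it
on the right into the submonoid. This does not increase $\|a\nu-\nu\|_1$.

For (ii), the subgroup $MM^{-1}$ is amenable, so it is enough to see that $M$
is left thick in it. Suppose $\Phi z \subseteq M$ and $g \in MM^{-1}$. Writing
$gz=mn^{-1}$ with $m,n \in M$, we have $(\Phi \cup \{g\})zn \subseteq M$, and
the result follows by induction on $|\Phi|$.

Part (iii) is proved by taking product measures. It implies that $L^{(V)}$ is
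left amenable, since each of its finite subsets lies in a finite direct power
of $L$.

For (iv), let a finite set of elements $f\gamma$ be given. Choose a measure
$\nu$ on $G$ almost invariant under the elements $\gamma$. Then choose a
measure $\nu'$ on $L^{(V)}$ almost invariant under the finitely many functions
$(\gamma\delta)^{-1}f$ with $\delta$ in the support of $\nu$. For
$k \in L^{(V)}$ we have
$f\gamma \cdot \delta k = \gamma\delta \cdot ((\gamma\delta)^{-1}f)k$, so the
convolution of $\nu$ with $\nu'$ is almost invariant under the given elements.
\end{proof}

\section{Two Groups Acting on a Tree}\label{sec_tree}

Let $F$ be the free product of three groups of order $2$. It has a free
subgroup of rank $2$, and so is not amenable. Its undirected Cayley graph is a
$3$-regular tree $T$, on whose vertex set $V$ it acts simply transitively. We
write $o$ for the vertex corresponding to the identity.

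Fix an end of $T$. Every vertex $p$ then has a \textit{parent}, its neighbour
in the direction of the end, and two \textit{children}. We write $\anc(p)$ for
the set of \textit{ancestors} of $p$, that is, the vertices other than $p$ on
the ray from $p$ to the end. Any two sets $\anc(p)$ and $\anc(q)$ have finite
symmetric difference. Label the two children of every vertex by the two
elements of $\ZZ/2$, in such a way that $o$ and all its ancestors have label
$0$.

Let $\gamma$ be an automorphism of $T$ fixing the end. Its \textit{portrait} is
the function $\pi_\gamma : V \to \ZZ/2$ whose value at $\gamma w$ is the label
of the image of the $0$-child of $w$. Thus $\gamma$ sends the $i$-child of $w$
to the child of $\gamma w$ with label $i+\pi_\gamma(\gamma w)$, and hence
\begin{equation}\label{eqn_cocycle}
\pi_{\gamma\delta} = \pi_\gamma + \gamma\pi_\delta .
\end{equation}
It follows that the end-fixing automorphisms with finitely supported portrait
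form a group, which we denote by $D$.

\begin{proposition}\label{prop_portrait}
For every $p \in V$ and every finitely supported function
$\pi : V \setminus \anc(p) \to \ZZ/2$, there is exactly one $\gamma \in D$ such
that $\gamma o=p$ and $\pi_\gamma$ extends $\pi$. The group $D$ is elementary
amenable.
\end{proposition}
\begin{proof}
An end-fixing automorphism $\gamma$ with $\gamma o=p$ must take the ancestors
of $o$, in order, to those of $p$. This determines the images of all their
children. It also forces $\pi_\gamma(w)$, for $w \in \anc(p)$, to be the label
of the child of $w$ in the direction of $p$, which is $0$ for all but finitely
many $w$. The set $V \setminus \anc(o)$ is a disjoint union of rooted binary
trees, and we know the images of their roots. Working downwards, we can extend
$\gamma$ over these trees in exactly one way with the prescribed portrait.

Each element of $D$ shifts the sufficiently distant ancestors of $o$ along
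their ray by a fixed amount, and this defines a homomorphism $D \to \ZZ$.
Given finitely many elements of the kernel, we may choose an ancestor $q$ of
$o$ which they all fix, and an integer $n$, so that their portraits are
supported on the descendants of $q$ within distance $n$ of $q$. An element
fixing $q$ is determined by its portrait, so by \eqref{eqn_cocycle} the
elements of $D$ satisfying these two conditions form a finite group. Hence the
kernel is locally finite, and $D$ is elementary amenable.
\end{proof}

Write $o^+$ for the parent of $o$ and $o^-$ for its $0$-child. Let $\rho \in D$
be the involution which fixes $o$ and whose portrait has support $\{o\}$. Let
$\tau \in D$ be the element with zero portrait such that $\tau o=o^-$; then
$\tau^{-1}o=o^+$. We call $\gamma o$ the \textit{cursor} of $\gamma$. By
\eqref{eqn_cocycle}, if $\gamma \in D$ has cursor $p$ then right multiplication
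\begin{itemize}
\item by $\rho$ fixes the cursor and changes the portrait at $p$ only;
\item by $\tau$ fixes the portrait and moves the cursor to the child of $p$ with
label $\pi_\gamma(p)$;
\item by $\tau^{-1}$ fixes the portrait and moves the cursor to the parent
of $p$.
\end{itemize}
For an element $(f,\gamma)$ of a wreath product over $F$ or $D$, we call
$\gamma o$ its cursor and $f(w)$ its \textit{lamp} at $w$. Right multiplication
by $\ell_o$ multiplies the lamp at the cursor on the right by $\ell$.

\section{Cancellative Monoids with the Same Cayley Graph}\label{sec_main}

We can now construct our main example.

\begin{theorem}\label{thm_main}
There exist finitely generated, left reversible, group-embeddable monoids $M$
and $N$, with finite generating sets for which their right Cayley graphs are
isomorphic, such that
\begin{itemize}
\item[(i)] $M$ is left amenable, and its group of fractions is elementary
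amenable;
\item[(ii)] $N$ is not left amenable, and its group of fractions contains a free
group of rank $2$.
\end{itemize}
\end{theorem}
\begin{proof}
Our lamps take values in the characteristic $2$ version of a metabelian group
of Baumslag \cite{Baumslag}. Let $H$ be the group of affine transformations of
the field $\mathbb{F}_2(x)$ generated by
\[
b : \zeta \mapsto \zeta+1, \qquad t : \zeta \mapsto x\zeta, \qquad
s : \zeta \mapsto \zeta/(1+x),
\]
with maps composed from right to left. The subgroup
$\Lambda=\langle b,t \rangle$ consists of the maps $\zeta \mapsto x^j\zeta+c$
with $j \in \ZZ$ and $c \in \mathbb{F}_2[x,x^{-1}]$. Its conjugate
$\Lambda_0=s^{-1}\Lambda s$ consists of those for which $c(1)=0$, so $\Lambda$
is the disjoint union of $\Lambda_0$ and $\Lambda_0 b$.

Let $C$ be the submonoid of $H$ generated by $\Lambda$ and $s$. Since
$\Lambda s=s\Lambda_0$, it is the union of the cosets $s^n\Lambda$ for
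$n \geq 0$, which are distinct. We say that the elements of $s^n\Lambda$ have
\textit{degree} $n$; degree is additive. The set $Cs$ is the union of the sets
$s^{n+1}\Lambda_0$, and therefore
\begin{equation}\label{eqn_factor}
\begin{gathered}
\text{every element of $C$ of positive degree has a unique}\\
\text{expression $hsb^i$ with $h \in C$ and $i \in \ZZ/2$.}
\end{gathered}
\end{equation}

Put $B=\{1,b\}$. We define a directed graph $\Omega$ with vertex set
$H^V \times V$, in which the edges leaving $(k,p)$ are of two kinds:
\begin{itemize}
\item an edge to $(k\,a_p,p)$ for each $a \in BtB \cup Bt^{-1}B$;
\item an edge to $(k\,a_q,q)$ for each neighbour $q$ of $p$ in $T$ and each
$a \in BsB$.
\end{itemize}
As before, we refer to $p$ as the cursor and to the values of $k$ as lamps. By
following edges of the first kind, we can multiply the lamp at the cursor by
any element of $\Lambda$.

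The following maps are automorphisms of $\Omega$:
\[
(k,p) \mapsto (\gamma k,\gamma p), \qquad (k,p) \mapsto (hk,p), \qquad
(k,p) \mapsto (k\,b^\pi,p).
\]
Here $\gamma$ is any automorphism of $T$, $h \in H^V$, and $b^\pi$ is the
function $w \mapsto b^{\pi(w)}$ for some $\pi : V \to \ZZ/2$. For the first two
maps this is clear. For the third, it holds because the sets $Bt^{\pm 1}B$ and
$BsB$ are invariant under conjugation by $b$.

Let $k_0 \in H^V$ take the value $1$ on $\anc(o)$ and the value $s$ elsewhere.
Let $x_0=(k_0,o)$, and let $X$ be the cone at $x_0$. We shall apply
Proposition~\ref{prop_svarc} to two different actions on $\Omega$.

First, the group $G'=H^{(V)} \rtimes F$ acts by automorphisms according to the
rule
\[
(h,\gamma) \cdot (k,p) = (k_0 \cdot h \cdot \gamma(k_0^{-1}k), \ \gamma p).
\]
The element $(h,\gamma)$ takes $x_0$ to $(k_0h,\gamma o)$. Since $F$ acts
simply transitively on $V$, the orbit map is injective, and its image contains
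all the out-neighbours of $x_0$. Proposition~\ref{prop_svarc}, with $P=G'$,
gives a finitely generated submonoid $N$ of $G'$ whose right Cayley graph is
isomorphic to $X$. The three involutions generating $F$ occur as second
coordinates of generators of $N$, so $N$ maps homomorphically onto $F$.

Second, by \eqref{eqn_cocycle}, the group $G=H^{(V)} \rtimes D$ acts by
automorphisms according to the rule
\[
(h,\gamma) \cdot (k,p) = (h \cdot \gamma k \cdot b^{\pi_\gamma}, \ \gamma p).
\]
Let $P$ be its submonoid $C^{(V)} \rtimes D$.

\begin{claim}
The map $g \mapsto gx_0$ is injective on $P$, and its image contains every
out-neighbour of $x_0$.
\end{claim}
\begin{proof}[Proof of Claim]
We have $(h,\gamma) \cdot x_0=(k,p)$, where $p=\gamma o$ and
\begin{equation}\label{eqn_orbit}
k(w) =
\begin{cases}
h(w)\,b^{\pi_\gamma(w)} & \text{if } w \in \anc(p), \\
h(w)\,s\,b^{\pi_\gamma(w)} & \text{if } w \notin \anc(p).
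\end{cases}
\end{equation}
Suppose $(h,\gamma) \in P$. By \eqref{eqn_factor}, the vertex $(k,p)$
determines $h$ and $\pi_\gamma$ outside $\anc(p)$. By
Proposition~\ref{prop_portrait} it therefore determines $\gamma$, and then
\eqref{eqn_orbit} determines $h$ on $\anc(p)$. This proves injectivity.

Now let $(k,p)$ be an out-neighbour of $x_0$. Then $k$ takes values in $C$ and
agrees with $k_0$ except at one vertex. Moreover, $k(w)$ has positive degree
whenever $w \notin \anc(p)$. Indeed, if $w \notin \anc(o)$ then already
$k_0(w)$ has positive degree. The only other possibility is that $w=p=o^+$, and
then $k(w) \in BsB$.

For $w \notin \anc(p)$, use \eqref{eqn_factor} to write
$k(w)=h(w)sb^{\pi(w)}$. For all but finitely many of these $w$ we have
$k(w)=s$, so that $h(w)=1$ and $\pi(w)=0$. By
Proposition~\ref{prop_portrait} there is a $\gamma \in D$ with cursor $p$ whose
portrait extends $\pi$. For $w \in \anc(p)$ put
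$h(w)=k(w)b^{\pi_\gamma(w)}$, which lies in $C$ and is trivial for all but
finitely many $w$. Then $(h,\gamma) \in P$, and \eqref{eqn_orbit} shows that it
takes $x_0$ to $(k,p)$.
\end{proof}

Proposition~\ref{prop_svarc} now gives a finitely generated submonoid $M$ of
$G$ whose right Cayley graph is also isomorphic to $X$.

\begin{claim}
Any two cones in $X$ intersect.
\end{claim}
\begin{proof}[Proof of Claim]
Let $x_1$ and $x_2$ be vertices of $X$, and choose paths to them from $x_0$.
Along these paths the cursor traces out walks $W_1$ and $W_2$ in $T$. The lamps
remain in $C$, and the degree of the lamp at $w$ is that of $k_0(w)$ plus the
number of arrivals of the cursor at $w$.

Extend the first path so that its cursor goes back along $W_1$, out along
$W_2$, and back along $W_2$. Extend the second in the same way with the indices
exchanged. We reach two vertices which both have cursor $o$, and whose lamps
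have equal degrees at every $w \in V$. They differ in only finitely many lamps.

Now move both cursors along a walk which visits all of these lamps, multiplying
by $s$ at each arrival. Degrees remain equal, and lamps which agree continue to
agree. At each vertex visited, the two lamps lie in the same coset
$s^n\Lambda$, so we may use edges of the first kind to make them equal. At the
end of the walk the two paths have met.
\end{proof}

It follows that $M$ and $N$ are both left reversible. The group $H^{(V)}$ is
metabelian, so $G$ is elementary amenable by Proposition~\ref{prop_portrait}.
Hence its subgroup $MM^{-1}$ is elementary amenable, and $M$ is left amenable
by Proposition~\ref{prop_amenable}(ii). On the other hand, $N$ and $NN^{-1}$
map onto $F$. Thus $N$ is not left amenable, and $NN^{-1}$ contains a free
group of rank $2$.
\end{proof}

It is worth noting where the restriction to monoids is used. By
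\eqref{eqn_orbit}, the stabiliser of $x_0$ in $G$ is infinite, since a change
of portrait at $w$ can be cancelled by giving the lamp at $w$ the value
$sbs^{-1}$. The \v{S}varc-Milnor Lemma for groups therefore does not apply. But
$sbs^{-1}$ does not lie in $C$, so no such cancellation is possible in $P$.

For cancellative monoids, left amenability and the strong F\o lner condition
are equivalent, so we obtain the following.

\begin{corollary}\label{cor_right}
Neither left amenability nor the strong F\o lner condition is a right
quasi-isometry invariant of finitely generated semigroups, or even of finitely
generated cancellative monoids.
\end{corollary}

The monoids we have constructed have infinite groups of units, but this can be
avoided.

\begin{corollary}
In Theorem~\ref{thm_main}, we may require in addition that $M$ and $N$ have no
non-trivial units. Left divisibility is then a partial order on each, and the
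two partially ordered sets are isomorphic.
\end{corollary}
\begin{proof}
Let $A$ be the given generating set of $M$, and let $M^\sharp$ be the submonoid
of $G \times \ZZ$ generated by $(A \cup \{1\}) \times \{1\}$. Define $N^\sharp$
similarly. These monoids have no non-trivial units. For each of them, the right
Cayley graph is isomorphic to the graph with vertices $(y,n)$, where $y \in X$
and $d(x_0,y) \leq n$, and with an edge from $(y,n)$ to $(y',n+1)$ whenever
$d(y,y') \leq 1$. Any two cones in this graph intersect, since the same holds
in $X$. As $G \times \ZZ$ is elementary amenable and $N^\sharp$ maps onto $F$,
properties (i) and (ii) follow as before. Finally, left divisibility is the
relation of reachability in the right Cayley graph.
\end{proof}

\section{Left and Right Quasi-Isometry Together}\label{sec_both}

By \cite{GK_amenable}, the monoids of Theorem~\ref{thm_main} cannot be left
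quasi-isometric. To control both Cayley graphs at once we must give up
cancellativity. We shall use lamps which can lose information, in place of
lamps which can gain it.

\begin{theorem}\label{thm_both}
There exist finitely generated monoids $M$ and $N$ which are both left
quasi-isometric and right quasi-isometric, such that $M$ is left and right
amenable while $N$ is neither.
\end{theorem}
\begin{proof}
We begin with a non-Hopfian group due to Hall \cite{Hall}. Consider the soluble
group of matrices
\[
\begin{pmatrix} 1 & y_1 & y_3 \\ 0 & 2^j & y_2 \\ 0 & 0 & 1 \end{pmatrix},
\qquad j \in \ZZ, \quad y_1,y_2,y_3 \in \ZZ[1/2].
\]
It is generated by $\operatorname{diag}(1,2,1)$ and the two elementary matrices
with $y_1=1$ and $y_2=1$. Let $\Delta$ be its quotient by the central subgroup
given by $j=y_1=y_2=0$ and $y_3 \in \ZZ$. Conjugation by
$\operatorname{diag}(2,1,1)$ doubles $y_1$ and $y_3$, and so induces a
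surjective endomorphism $\varphi$ of $\Delta$ with kernel $\{1,\kappa\}$ of
order $2$. Choose a function $\beta : \Delta \to \ZZ/2$ such that $\beta(1)=0$
and $\beta(\lambda\kappa) \neq \beta(\lambda)$ for all $\lambda$. Then
$\lambda \mapsto (\varphi(\lambda),\beta(\lambda))$ is a bijection from
$\Delta$ to $\Delta \times \ZZ/2$.

Let $K$ and $K'$ be the monoids of formal products $u^n\lambda$ and $\mu v^m$
respectively, where $n,m \geq 0$ and $\lambda,\mu \in \Delta$, with
multiplications
\[
u^n\lambda \cdot u^m\mu = u^{n+m}\varphi^m(\lambda)\mu
\qquad \text{and} \qquad
\lambda v^n \cdot \mu v^m = \lambda\varphi^n(\mu)v^{n+m}.
\]
Let $L=K \times K'$, and regard $K$ and $K'$ as commuting submonoids of $L$.
For $\lambda \in \Delta$ we abbreviate $(\lambda,1)$ to $\lambda$ and
$(1,\lambda)$ to $\lambda'$. We call $n$ and $m$ the \textit{degrees} of
$(u^n\lambda,\mu v^m)$. Fix a finite symmetric generating set $E$ of $\Delta$.
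Then $L$ is generated by
\[
\Sigma = \{u,v\} \cup \{ \lambda,\lambda' \mid \lambda \in E \}.
\]

Let $N$ be the submonoid of $L^{(V)} \rtimes F$ generated by the elements
$\ell_o$ for $\ell \in \Sigma$, together with the three \textit{steps}
\[
((uv)_o(uv)_{ao}, \ a),
\]
where $a$ runs over the generating involutions of $F$. Let $M$ be the submonoid
of $Z=L^{(V)} \rtimes D$ generated by the elements $\ell_o$ for
$\ell \in \Sigma$, together with $\rho$ and
\[
\delta^+ = ((u^2)_{o^+}(uv)_o, \ \tau^{-1}), \qquad
\delta^- = ((v^2)_o(uv)_{o^-}, \ \tau).
\]
Thus, when the cursor crosses an edge of $T$ in $N$, the lamps at both ends are
multiplied by $uv$. When it does so in $M$, the lamp at the child is multiplied
by $uv$. The lamp at the parent is multiplied by $u^2$ if the cursor is moving
up, and by $v^2$ if it is moving down.

The rule $(u^n\lambda,\mu v^m)^*=(u^m\mu^{-1},\lambda^{-1}v^n)$ defines an
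anti-automorphism of $L$ which preserves $\Sigma$. It extends to each wreath
product by
\[
(f,\gamma)^*=(\gamma^{-1}f^*,\gamma^{-1}).
\]
This extension permutes the generators $\ell_o$, fixes $\rho$ and the three
steps, and exchanges $\delta^+$ with $\delta^-$. Hence each of $M$ and $N$ is
anti-isomorphic to itself, and has isomorphic left and right Cayley graphs.
Since $N$ maps onto $F$, it is neither left nor right amenable. It therefore
suffices to prove the following two claims.

\begin{claim}
$M$ is left amenable.
\end{claim}
\begin{proof}[Proof of Claim]
For each $\lambda \in \Delta$ and $n \geq 0$ there is a
$\lambda_n \in \Delta$ with $\lambda u^n=u^n\lambda_n$ in $K$. Fix a large
integer $r$. Since $\Delta$ is amenable, it carries a measure $\nu$ almost
invariant under the elements $\lambda_n$ with $\lambda \in E$ and $n<r$. The
average of $\nu,u\nu,\dots,u^{r-1}\nu$ is then almost invariant under $E$, and
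is moved by at most $2/r$ by $u$. So $K$ is left amenable. The same argument
applies to $K'$, where the equation $\lambda v^n=v^n\lambda_n$ can be solved
because $\varphi$ is surjective. By Proposition~\ref{prop_amenable}, $Z$ is
left amenable, and it is enough to show that $M$ is left thick in $Z$.

Let $(f,\gamma) \in Z$ have cursor $p$. Suppose $U$ is a finite subtree of $T$
which contains $o$, $p$ and the supports of $f$ and $\pi_\gamma$, and that both
degrees of $f(w)$ are at least $12$ for all $w \in U$. We show that
$(f,\gamma) \in M$.

Take a walk in $U$ from $o$ to $p$ which visits every vertex and crosses each
edge at most twice. Starting from the identity, we move the cursor along this
walk, using $\delta^+$ to go up and $\delta^-$ or $\rho\delta^-$ to go down.
Each $w \in U$ is involved in at most six of these moves, so they multiply its
lamp by a product of $u$'s and $v$'s with both degrees at most $12$. At the
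last visit to $w$ we insert a further factor $\ell_o \in M$, with $\ell \in L$.
Since $\varphi$ is surjective, $u^iKu^j$ contains all elements of $K$ of degree
at least $i+j$, and similarly for $K'$. We can therefore choose $\ell$ so that
the final value of the lamp is $f(w)$.

If $w \notin \anc(p)$ then at the last visit we also insert $\rho$, if
necessary, to make the portrait at $w$ equal to $\pi_\gamma(w)$. The walk then
either ends or leaves $w$ upwards, so this value is not changed again. The
element of $M$ which we obtain has lamps $f$, cursor $p$, and portrait agreeing
with $\pi_\gamma$ outside $\anc(p)$. By Proposition~\ref{prop_portrait}, it is
$(f,\gamma)$.

Now let $\Phi$ be a finite subset of $Z$. Let $z \in L^{(V)}$ take the value
$(uv)^{12}$ on the ball of radius $R$ about $o$, and $1$ elsewhere. For large
$R$, every element of $\Phi z$ satisfies the conditions above, with $U$ the
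ball of radius $R$ about its cursor. Hence $\Phi z \subseteq M$.
\end{proof}

\begin{claim}
$M$ and $N$ are right quasi-isometric.
\end{claim}
\begin{proof}[Proof of Claim]
Let $y \in L^{(V)} \rtimes F$ have cursor $p$. For a vertex $w$, write the lamp
of $y$ at $w$ as $(u^n\lambda,\mu v^m)$, and put
\[
c = c(w) = \mathbf{1}_{\anc(p)}(w) - \mathbf{1}_{\anc(o)}(w).
\]
We call $y$ \textit{admissible} if $n-c \geq 0$ and $m+c \geq 0$ at every $w$.
In this case we define $\Psi(y)=(h,\gamma) \in Z$ by requiring that
$\gamma o=p$ and
\begin{align*}
h(w) &= (u^{n-c}\lambda, \ \mu v^{m+c})
  && \text{if } w \in \anc(p), \\
h(w) &= (u^{n-c}\varphi(\lambda), \ \mu v^{m+c}),
  \quad \pi_\gamma(w)=\beta(\lambda)
  && \text{if } w \notin \anc(p).
\end{align*}
By Proposition~\ref{prop_portrait}, this specifies a unique element of $Z$. The
map $\Psi$ is injective, because $\lambda$ can be recovered from
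$\varphi(\lambda)$ and $\beta(\lambda)$. The identity is admissible, and
$\Psi(1)=1$.

Let $y$ be admissible. We compare right multiplication of $y$ by the generators
of $N$ with right multiplication of $\Psi(y)$ by those of $M$. Write
$z_1 \sim z_2$ if $z_2 \in \{z_1,z_1\rho\}$. Since $p \notin \anc(p)$, we have
$c(p)=-e$ with $e \in \{0,1\}$. For $\theta \in \Delta$, the definitions give
\begin{gather*}
\Psi(y\kappa_o)=\Psi(y)\rho, \qquad
\Psi(y\theta_o) \sim \Psi(y)\,\varphi(\theta)_o, \qquad
\Psi(yu_o) \sim \Psi(y)u_o, \\
\Psi(y\theta'_o)=\Psi(y)\,\varphi^e(\theta)'_o, \qquad
\Psi(yv_o)=\Psi(y)v_o,
\end{gather*}
and all the arguments of $\Psi$ here are admissible. As $\varphi$ is
surjective, these relations express the effect of each generator $\ell_o$ of
$N$, and of each generator $\ell_o$ or $\rho$ of $M$, by a word of bounded
length in the generators of the other monoid.

Next let $\sigma$ be the step which moves the cursor of $y$ to a given
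neighbour $q$ of $p$. For $w \in \{p,q\}$ it replaces the lamp
$(u^n\lambda,\mu v^m)$ by $(u^{n+1}\varphi(\lambda),\mu v^{m+1})$. The effect
on $h(w)$ is as follows, where $c$ denotes the value of $c(w)$ before the step.
\begin{itemize}
\item If $w$ is the child of the other vertex, then it is an ancestor of neither
cursor and $c(w)$ is unchanged. So $h(w)$ becomes
$(u^{n+1-c}\varphi^2(\lambda),\mu v^{m+1+c})=h(w)uv$.
\item If $w=q$ is the parent of $p$, then it ceases to be an ancestor of the
cursor and $c(w)$ falls by $1$. So $h(w)$ becomes
$(u^{n+2-c}\varphi^2(\lambda),\mu v^{m+c})=h(w)u^2$.
\item If $w=p$ is the parent of $q$, then it becomes an ancestor of the cursor
and $c(w)$ rises by $1$. So $h(w)$ becomes
$(u^{n-c}\varphi(\lambda),\mu v^{m+2+c})=h(w)v^2$.
\end{itemize}
Hence $y\sigma$ is admissible, and the lamps change exactly as they do when the
cursor moves to $q$ in $M$. Outside $\anc(q)$, the portrait can change only at
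$p$ and $q$. It follows that
\[
\Psi(y\sigma)=\Psi(y)\,\rho^i\delta^{\pm}\rho^j
\]
for some $i,j \in \{0,1\}$, the sign depending on the direction of the step.

Conversely, let $\sigma$ be the step which moves the cursor of $y$ to that of
$\Psi(y)\delta^-$. Then $\Psi(y\sigma) \sim \Psi(y)\delta^-$, so
$\Psi(y)\delta^-=\Psi(y\sigma\kappa_o^j)$ for some $j \in \{0,1\}$. If instead
$\sigma$ moves the cursor to the parent $q$ of $p$, then $\Psi(y\sigma)$ and
$\Psi(y)\delta^+$ have the same lamps and cursor, and their portraits can
differ only at $p$ and $q$. Fix $\eta \in \Delta$ with $\varphi(\eta)=\kappa$.
Passing from $y\sigma$ to $y\eta_o\sigma$ multiplies the lamp at $p$ by
$\kappa$, which changes the image under $\Psi$ only in its portrait at $p$.
Therefore
\[
\Psi(y)\delta^+=\Psi(y\,\eta_o^i\,\sigma\,\kappa_o^j)
\]
for some $i,j \in \{0,1\}$.

We have shown that multiplication by any generator of either monoid
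corresponds, under $\Psi$, to multiplication by a word of bounded length in the
generators of the other. By induction on word length, every element of $N$ is
admissible and $\Psi(N)=M$. Thus $\Psi$ is a bijection from $N$ to $M$, and it
and its inverse send the edges of the right Cayley graphs to pairs at bounded
distance.
\end{proof}

This completes the proof of the theorem.
\end{proof}

\begin{corollary}
Left amenability of a finitely generated semigroup is not determined by its
left and right quasi-isometry classes together. The same is true of right
amenability and of two-sided amenability.
\end{corollary}

The monoid $M$ of Theorem~\ref{thm_both} does not satisfy the strong F\o lner
condition. Indeed, $v_o\kappa'_o=v_o$, whereas $\kappa'_o z \neq z$ for all
$z \in M$, so $M$ fails the Klawe condition of \cite[Section~2]{GK_amenable}.
For left amenable semigroups, that condition is shown there to be equivalent to
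the strong F\o lner condition. We do not know whether the strong F\o lner
condition is determined by the left and right quasi-isometry classes together.

\end{document}
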